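\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of a priori estimates]
{A short proof of a priori estimates for $p$-Laplace equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^\infty$ a priori bounds of Damascelli and
Pardo for positive solutions of $-\Delta_p u=f(u)$ in a bounded convex domain.
It covers every $p>1$, includes the almost critical nonlinearities, and needs
fewer hypotheses. One elementary inequality for level sets replaces the $L^q$
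theory of the gradient. We also give a short direct proof of the required
moving plane theorem, so that the only result quoted about the $p$-Laplacian
is Hopf's Lemma.
\end{abstract}

\maketitle

\section{Introduction and statement of the results.}

Throughout the paper $\Om\subset\R^N$, $N\ge2$, is a bounded convex domain of
class $C^2$, and $1<p<\infty$. By a \emph{solution} we mean a function
$u\in C^1(\overline\Om)$ that satisfies, in the weak sense,
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=f(u) &\quad\text{in }\Om,\\
u>0 &\quad\text{in }\Om,\\
u=0 &\quad\text{on }\partial\Om,
\end{cases}
\end{equation}
where $\Delta_pu=\dv(|\na u|^{p-2}\na u)$. Our standing hypotheses are
\begin{itemize}
\item[$A_1)$] $f:[0,\infty)\to\R$ is locally Lipschitz, and is positive on
$(0,\infty)$ when $p>2$;
\item[$A_2)$] $f(s)/s^{p-1}\to+\infty$ as $s\to+\infty$.
\end{itemize}
We write $F(s)=\int_0^sf$ and, for $p<N$, $p^*=\frac{Np}{N-p}$. We say that
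\eqref{P} has an \emph{a priori bound} if all its solutions satisfy
$\|u\|_{L^\infty(\Om)}\le C$, with $C$ depending only on $p$, $\Om$ and $f$.

\medskip
For $p=2$ there are two classical ways to such a bound. The blow-up method of
Gidas and Spruck \cite{GiSp} applies to nonlinearities that are asymptotic to
a subcritical power. De Figueiredo, Lions and Nussbaum \cite{DFLN} control $u$
near the boundary by moving planes \cite{GNN} and then use Pohozaev's
identity. Castro and Pardo \cite{CaPa} extended the second method to almost
critical nonlinearities by estimating the size of a ball on which
$u\ge\frac12\max u$.

For $p\ne2$, nonlinearities with power growth were treated by Azizieh and
Cl\'ement \cite{AzCl}, Ruiz \cite{Ru} and Zou \cite{Zou}. Damascelli and Pardo
\cite{DP} carried the method of \cite{DFLN,CaPa} over to all $p>1$ in strictly
convex domains. Their proof rests on two substantial theories. One is the
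moving plane method for singular and degenerate equations, developed by
Damascelli and Pacella \cite{DaPac} and by Damascelli and Sciunzi \cite{DaSc}.
The other is the nonlinear Calder\'on--Zygmund theory up to the boundary
\cite{Iw,BWZ}. The proof also uses the first eigenfunction, a gradient estimate
on $\partial\Om$, and two separate final arguments, one of which is a
Brezis--Kato iteration.

Later, Mavinga and Pardo \cite{MaPa} and Pardo \cite{Pa} showed how to pass
from $L^{p^*}$ bounds to $L^\infty$ bounds. The interpolation argument of
\cite{Pa} again relies on the Calder\'on--Zygmund theory. Moreover, in the
almost critical case Pohozaev's identity does not directly give an $L^{p^*}$
bound.

\medskip
The purpose of this paper is to prove the estimates of \cite{DP} by elementary
means. We keep the outline of \cite{DFLN}. The Pohozaev identity is used with a
compactly supported vector field, which makes the gradient estimate on
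$\partial\Om$ unnecessary. It bounds the integral of
$NF(u)-\frac{N-p}{p}uf(u)$. We then observe that the argument of \cite{CaPa}
does not need a \emph{ball} on which $u\ge\frac12\max u$. It needs only the
\emph{measure} of that set, and this comes from testing the equation with
$(u-t)^+$. The results are as follows.

\begin{theorem}[Case $p>N$]\label{T1}
If $p>N$ and $A_1)$, $A_2)$ hold, then \eqref{P} has an a priori bound.
\end{theorem}

\begin{theorem}[Case $p=N$]\label{T2}
If $p=N$ and $A_1)$, $A_2)$ hold, together with
\begin{itemize}
\item[$A_3)$] $\displaystyle\limsup_{s\to+\infty}\frac{sf(s)}{F(s)}<+\infty$,
\end{itemize}
then \eqref{P} has an a priori bound.
\end{theorem}

\begin{theorem}[Case $p<N$]\label{T3}
If $p<N$ and $A_1)$, $A_2)$ hold, together with
\begin{itemize}
\item[$A_4)$] $\displaystyle\lim_{s\to+\infty}
\big(p^*F(s)-sf(s)\big)\Big(\frac{s^p}{F(s)}\Big)^{N/p}=+\infty$,
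\end{itemize}
then \eqref{P} has an a priori bound.
\end{theorem}

The next statement, a special case of Theorem \ref{T3}, is in the form used in
\cite{DP}.

\begin{theorem}[Case $p<N$, with an auxiliary function]\label{T4}
Let $p<N$ and let $A_1)$, $A_2)$ hold. Suppose that for some bounded function
$H:[0,\infty)\to(0,\infty)$
\begin{equation}\label{HH}
\liminf_{s\to+\infty}\frac{p^*F(s)-sf(s)}{H(s)\,sf(s)}>0,
\qquad
\lim_{s\to+\infty}\frac{f(s)}{s^{p^*-1}H(s)^{p/(N-p)}}=0 .
\end{equation}
Then \eqref{P} has an a priori bound.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.4 of \cite{DP}. Theorems \ref{T1} and
\ref{T2} contain the first two. Theorem \ref{T4} contains the third (take
$H\equiv1$) and the fourth (where $H$ is nonincreasing, hence bounded).

The following assumptions of \cite{DP} are not needed: strict convexity,
$f(0)\ge0$, the growth $f(s)\ge cs^{p-1+\tau}$ with $\tau>0$ in place of
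$A_2)$, the separate polynomial bound for $p=N$, and the hypothesis $H_5)$,
which compares $f(s)$ with $\min_{[s/2,s]}f$ and $\max_{[0,s]}f$.

The existence theorem of \cite{DP} is deduced there from the bounds by degree
theory, and we do not repeat that deduction.
\end{remark}

Section 2 collects the tools. Section 3 contains the proofs of Theorems
\ref{T1}--\ref{T4}. A reader who takes the monotonicity results of
\cite{DaPac,DaSc} for granted, as is done in \cite{DP}, can stop there. In
Section 4 we prove the monotonicity that we use, so the argument does not
depend on those papers.

\section{Preliminaries}

\subsection{Hopf's Lemma and the strong maximum principle.}

Besides the Sobolev, Morrey and Rellich embeddings, we quote two classical
results. The second one is used only through its consequence for the zero set.

\begin{theorem}[Hopf's Lemma, {\cite[Theorem 5]{Va}}]\label{Hopf}
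Let $B$ be a ball and let $h\in C^1(\overline B)$ satisfy $h\ge0$,
$h\not\equiv0$, $\Delta_ph\in L^\infty(B)$ and $-\Delta_ph+Ch^{p-1}\ge0$ for
some $C\ge0$. Then $\na h\ne0$ at every point of $\partial B$ where $h$
vanishes.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.20]{GT}}]\label{SMP}
Let $h\ge0$ be a $C^1$ weak solution of $-\dv(A(x)\na h)=c(x)h$ in an open set,
where $A$ is bounded and uniformly elliptic and $c$ is bounded. Then $h$
satisfies Harnack's inequality locally. In particular $\{h=0\}$ is open.
\end{theorem}

\subsection{Monotonicity near the boundary.}

For a unit vector $\nu$ and $\la\in\R$ put
\[
a(\nu)=\min_{x\in\overline\Om}x\cdot\nu,\qquad
\Om^\nu_\la=\{x\in\Om:x\cdot\nu<\la\},\qquad
x^\nu_\la=x+2(\la-x\cdot\nu)\nu .
\]
Let $n(y)$ be the inner unit normal at $y\in\partial\Om$. The continuous
function $y\cdot\nu-a(\nu)\geq0$ vanishes only when $\nu=n(y)$. By compactness
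there is therefore $\delta\in(0,\operatorname{diam}\Om)$ such that
$n(y)\cdot\nu>0$ whenever $y\in\partial\Om$ and $y\cdot\nu\le a(\nu)+4\delta$.
A point moving in the direction $\nu$ cannot reach such a $y$ from inside
$\Om$. Hence
\begin{equation}\label{cap}
x\in\overline\Om,\quad x\cdot\nu<\la\le a(\nu)+2\delta
\quad\Longrightarrow\quad x^\nu_\la\in\Om .
\end{equation}

\begin{theorem}\label{MP}
Let $A_1)$ hold and let $u$ be a solution. Then $u(x)\le u(x^\nu_\la)$ for
every $\nu$, every $\la\le a(\nu)+\delta$ and every $x\in\Om^\nu_\la$.
\end{theorem}

This is known: see \cite{GNN,BeNi} for $p=2$, \cite{DaPac,AzLe} for $p<2$, and
\cite{DaSc} for $p>2$. Section 4 contains a short proof.

\subsection{A local Pohozaev identity.}

The following identity is also known \cite{GuVe,DMS}. We include the proof by
domain variation (compare \cite{WZ}), which uses no second derivatives.

\begin{lemma}\label{Poh}
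If $u$ is a solution and $X\in C_c^\infty(\Om;\R^N)$, then
\[
\int_\Om\Big[\Big(F(u)-\frac1p|\na u|^p\Big)\dv X
+|\na u|^{p-2}\,\na u\cdot DX\,\na u\Big]\,dx=0 .
\]
\end{lemma}

\begin{proof}
The functional $J(v)=\frac1p\int|\na v|^p-\int f(u)v$ is convex on
$W^{1,p}_0(\Om)$, and $u$ is a critical point of it. So $u$ minimizes $J$. For
small $|t|$ the map $\Phi_t(x)=x+tX(x)$ is a diffeomorphism of $\Om$. Put
$u_t=u\circ\Phi_t$. The change of variable $y=\Phi_t(x)$ gives
\[
\int_\Om|\na u_t|^p\,dx=\int_\Om
\frac{|(I+tDX(\Phi_t^{-1}y))^T\na u(y)|^p}{\det(I+tDX(\Phi_t^{-1}y))}\,dy .
\]
At $t=0$ this has derivative
$\int\big(p|\na u|^{p-2}\na u\cdot DX\,\na u-|\na u|^p\dv X\big)$, while
$\int f(u)u_t$ has derivative $\int f(u)\na u\cdot X=-\int F(u)\dv X$. The
identity states that $\frac{d}{dt}J(u_t)=0$ at $t=0$.
\end{proof}

\subsection{The measure of a level set.}

The next lemma is the classical truncation estimate of Stampacchia \cite{St}
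and of Ladyzhenskaya and Ural'tseva \cite[Chapter 2]{LU}, read as a lower bound
for a measure.

\begin{lemma}\label{Level}
Let $u$ be a solution, let $M=\max u$, and suppose that $f\le K$ on $[M/2,M]$,
where $K>0$. Then, with $c=c(N,p)>0$,
\[
|\{u>M/2\}|\ \ge\ c\,\big(M^{p-1}/K\big)^{N/p}.
\]
\end{lemma}

\begin{proof}
For $M/2\le t<M$ put $w=(u-t)^+$, $\mu(t)=|\{u>t\}|$ and $I(t)=\int w>0$, so
that $I'=-\mu$ a.e. Testing the equation with $w$ gives
$\int|\na w|^p\le KI$. H\"older's inequality and the embedding
$W_0^{1,1}\subset L^{N/(N-1)}$ yield
\[
I\le C\mu^{\frac1N}\int|\na w|\le C\mu^{\frac1N+1-\frac1p}(KI)^{\frac1p}.
\]
With $\gamma=\frac{p}{N(p-1)}$ this reads
$I\le CK^{1/(p-1)}(-I')^{1+\gamma}$, or equivalently
\[
-\big(I^{\frac{\gamma}{1+\gamma}}\big)'\ge c\,K^{-\frac1{(p-1)(1+\gamma)}} .
\]
Integration over $(M/2,M)$ gives $I(M/2)^\gamma\ge cM^{1+\gamma}K^{-1/(p-1)}$.
Since $I(M/2)\le M\mu(M/2)$, the lemma follows.
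\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}

In this section $c$ and $C$ are positive constants that depend only on $p$,
$\Om$ and $f$. We write $d(x)=\operatorname{dist}(x,\partial\Om)$ and
\[
P(s)=NF(s)-\frac{N-p}{p}\,sf(s).
\]

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
Let $u$ be a solution.

\medskip
\emph{Step 1 - We have $u\le C$ in $\{d<\delta/4\}$.}

\smallskip
Fix $x\in\Om$ with $d(x)<\delta/4$, and let $n$ be the inner normal at a
nearest boundary point. By convexity, $x\cdot n-a(n)=d(x)$. Let
$\ell=\operatorname{diam}\Om$, and let $B$ be the ball with centre
$x+\frac\delta2n$ and radius $r=\delta^2/(16\ell)$. Each $y\in B$ equals
$x^\nu_\la$, where $\nu=\frac{y-x}{|y-x|}$ and $\la=x\cdot\nu+\frac12|y-x|$.
Here $|\nu-n|\le4r/\delta$, and the function $\nu\mapsto x\cdot\nu-a(\nu)$ is
$\ell$-Lipschitz. Thus
\[
\la-a(\nu)\le\frac\delta4+\frac{4r\ell}{\delta}
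+\frac12\Big(\frac\delta2+r\Big)<\delta .
\]
By \eqref{cap} and Theorem \ref{MP}, $B\subset\Om$ and $u\ge u(x)$ in $B$.

Let $0\le\varphi\in C_c^\infty(B)$ be a translate of a fixed nonzero function.
Test the equation with $\varphi^pu^{1-p}$, as in Picone's inequality
\cite{AlHu}. By Young's inequality,
\[
\int\frac{f(u)}{u^{p-1}}\varphi^p
\le\int\Big[p\Big(\frac{\varphi|\na u|}{u}\Big)^{p-1}|\na\varphi|
-(p-1)\Big(\frac{\varphi|\na u|}{u}\Big)^{p}\Big]
\le\int|\na\varphi|^p .
\]
So $\inf_{s\ge u(x)}f(s)/s^{p-1}\le C$, and $A_2)$ gives $u(x)\le C$.

\medskip
\emph{Step 2 - We have $\int_\Om P(u)\le C$.}

\smallskip
Let $S=\{d<\delta/8\}$ and $\zeta=\min\{1,(2-8d/\delta)^+\}$. Test the equation
with $\zeta^pu$. By Step 1 and Young's inequality,
\[
\int\zeta^p|\na u|^p\le\int\zeta^puf(u)+p\int(\zeta|\na u|)^{p-1}u|\na\zeta|
\le C+\frac12\int\zeta^p|\na u|^p .
\]
Hence $\int_S|\na u|^p\le C$.

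Apply Lemma \ref{Poh} with a fixed field $X$ such that $X(x)=x$ near
$\Om\setminus S$. In $\Om\setminus S$ the integrand equals
$NF(u)-\frac{N-p}{p}|\na u|^p$. In $S$, both the integrand and this expression
are at most $C(1+|\na u|^p)$ in absolute value. Since
$\int_\Om|\na u|^p=\int_\Om uf(u)$, we obtain
\begin{equation}\label{PB}
\int_\Om P(u)=\int_\Om\Big(NF(u)-\frac{N-p}{p}|\na u|^p\Big)\le C .
\end{equation}

\medskip
\emph{Step 3 - We have $M:=\max u\le C$.}

\smallskip
If $p>N$, then $p>2$ and so $F\ge0$. Thus \eqref{PB} bounds $\int|\na u|^p$,
and Morrey's inequality bounds $M$.

Let $p\le N$. By $A_2)$ and either $A_3)$ or $A_4)$, there are $s_0,q>0$ such
that $P(s)>0$ and $0<sf(s)\le qF(s)$ for $s\ge s_0$. Moreover
\begin{equation}\label{Q}
P(s)\big(s^p/F(s)\big)^{N/p}\to+\infty\qquad\text{as }s\to+\infty .
\end{equation}
Indeed, this is $A_4)$ if $p<N$, and the left side equals $Ns^N$ if $p=N$.

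We may assume $M\ge2s_0$. Let $s$ be a minimum point of $P$ on $[M/2,M]$. On
this interval $F(t)$ increases and $F(t)t^{-q}$ does not increase. So
\[
f(t)\le\frac{qF(t)}{t}\le\frac{2qF(M)}{M}\le\frac{2^{q+1}q\,F(s)}{s}
\qquad\text{for }t\in[M/2,M].
\]
Lemma \ref{Level} now gives $|\{u>M/2\}|\ge c\,(s^p/F(s))^{N/p}$. As $P$ is
bounded below on $[0,\infty)$, it follows from \eqref{PB} that
\[
C\ \ge\int_{\{u>M/2\}}P(u)\ \ge\ c\,P(s)\big(s^p/F(s)\big)^{N/p}.
\]
By \eqref{Q} we get $s\le C$, and therefore $M\le2s\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We check $A_4)$. Let $Q(s)$ be the expression appearing there, and let $s$ be
large. By the second condition in \eqref{HH},
\[
\omega(s):=H(s)\big(s^{p^*-1}/f(s)\big)^{(N-p)/p}\to+\infty .
\]
By the first condition,
\[
p^*F(s)-sf(s)\ge cH(s)sf(s)=c\,\omega(s)\big(sf(s)/s^{p}\big)^{N/p}.
\]
Hence $Q(s)\ge c\,\omega(s)$ wherever $sf(s)\ge F(s)$. Wherever $sf(s)<F(s)$ we
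have instead $Q(s)\ge(p^*-1)\big(s^{p^*}/F(s)\big)^{(N-p)/p}$. This also tends
to $+\infty$, because $H$ is bounded and so $f(s)=o(s^{p^*-1})$.
\end{proof}

\begin{example}
Let $p<N$, and let $f$ satisfy $A_1)$ and equal $s^{p^*-1}/\ln^\alpha(e+s)$ for
large $s$, with $\alpha>0$. By l'H\^opital's rule,
\[
F(s)\sim\frac{s^{p^*}}{p^*\ln^{\alpha}s},\qquad
p^*F(s)-sf(s)\sim\frac{\alpha\,s^{p^*}}{p^*\ln^{\alpha+1}s}.
\]
So the expression in $A_4)$ is comparable to $(\ln s)^{\alpha(N-p)/p-1}$.
Theorem \ref{T3} applies when $\alpha>p/(N-p)$, which is the range obtained in
\cite{DP}.
\end{example}

\section{Proof of Theorem \ref{MP}}

We follow the usual scheme of moving planes with comparison on small sets
\cite{BeNi,Da}. The known obstacle is that $u$ might coincide with its
reflection on a region bounded by critical points. The idea of excluding this
by varying the direction $\nu$ is due to Damascelli and Pacella \cite{DaPac},
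and annular regions of local symmetry appear in the work of Brock \cite{Br}.

We use two shortcuts that we have not seen in this context. First, we move all
the planes at once and \emph{differentiate} with respect to $\nu$ at the first
contact. Second, for $p>2$, a single test of the equation takes the place of
the weighted Poincar\'e inequality of \cite{DaSc}. In this section constants
may depend on $u$.

\begin{proof}[Proof of Theorem \ref{MP}]
Choose $b\in C^1(S^{N-1})$ with $a-\delta\le b\le a$. Call $t\in[0,2\delta]$
\emph{good} if
\begin{equation}\label{good}
u(x)\le u(x^\nu_\la)\quad\text{for all $\nu$, all $\la\le b(\nu)+t$
and all $x\in\Om^\nu_\la$.}
\end{equation}
This makes sense by \eqref{cap}. The number $0$ is good because the caps are
then empty, and by continuity there is a largest good number $t_0$. It suffices
to show that $t_0=2\delta$.

Suppose that $t_0<2\delta$. Then there are $\nu_k\to\nu$ and
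$\la_k\to\la:=b(\nu)+t_0$, with $\la_k\le b(\nu_k)+2\delta$, such that the sets
\[
G_k=\{x\in\Om^{\nu_k}_{\la_k}:u(x)>v_k(x)\},\qquad
v_k(x):=u(x^{\nu_k}_{\la_k}),
\]
are nonempty. Put $\Sigma=\Om^\nu_\la$ and $v(x)=u(x^\nu_\la)$. In $\Sigma$ the
function $v$ solves the same equation as $u$. By \eqref{good}, $u\le v$ in
$\Sigma$ and $u$ is nondecreasing there in the direction $\nu$. A
\emph{contact point} is a point of $\Sigma$ where $u=v$. At such a point
$\na u=\na v$.

\medskip
\emph{Step 1 - Every contact point is a critical point of $u$. If $p=2$, there
are no contact points.}

\smallskip
Near a contact point with $\na u\ne0$, the function $h=v-u\ge0$ solves an
equation of the type in Theorem \ref{SMP}. Here $A$ is the average of the
Jacobian of $\xi\mapsto|\xi|^{p-2}\xi$ over the segment $[\na u,\na v]$, and $c$
is a difference quotient of $f$. So the set $U$ of noncritical contact points
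is open.

If $p=2$ this applies to all contact points, which thus form an open and closed
subset of the convex set $\Sigma$. That subset is empty, because by \eqref{cap}
we have $v>0=u$ on $\partial\Om\cap\{x\cdot\nu<\la\}$.

Now let $p\ne2$, and assume that $U\ne\emptyset$. Put $z=\la\nu+\na b(\nu)$,
where $\na b(\nu)\perp\nu$ is the gradient on the sphere. Let $x\in U$ and
$\xi=\na u(x)$. By \eqref{good}, the function
\[
\theta\mapsto u\big(x+2(b(\theta)+t_0-x\cdot\theta)\theta\big),
\qquad\theta\in S^{N-1},
\]
has a local minimum at $\theta=\nu$. Since $\na v(x)=\xi$, we have
$\na u(x^\nu_\la)=\xi-2(\xi\cdot\nu)\nu$. Differentiating in a direction
$e\perp\nu$ therefore gives
\[
(\xi\cdot e)\,\big((z-x)\cdot\nu\big)=(\xi\cdot\nu)\,\big((z-x)\cdot e\big).
\]
Now $(z-x)\cdot\nu>0$, $\xi\cdot\nu\ge0$ and $\xi\ne0$. Hence $\na u(x)$ is a
positive multiple of $z-x$. In other words, in $U$ the function $u$ is locally
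a strictly decreasing function of $|x-z|$.

Consider the half spheres $S_r=\{|x-z|=r,\ x\cdot\nu<\la\}$, which are
connected. Both $u$ and $|\na u|$ are locally constant on $U\cap S_r$. So the
part of $U\cap S_r$ where they take two given positive values is open in $S_r$.
It is also closed in $S_r$, since at a limit point $u=v>0$ and $\na u\ne0$.
Thus $U$ is a union of half spheres.

Since $U$ is open and bounded, there are $R'<R$ such that $S_r\subset U$ for
$R'<r<R$, while $S_R\cap U=\emptyset$. On $S_R$ we have $u=v$ by continuity,
and $v>0$ by \eqref{cap}. So $S_R$ consists of critical contact points, and on
it $u$ equals a constant $m>0$.

Take two small balls $B_+,B_-\subset\Sigma$ tangent to $S_R$ at $x_1=z-R\nu$,
with $B_+$ inside and $B_-$ outside the sphere. Then $u>m$ in $B_+$. Also
$u\le m$ in $B_-$, because $u$ is nondecreasing in the direction $\nu$. There
are two cases.
\begin{itemize}
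\item If $f(m)\ge0$, take $h=u-m$ in $B_+$. By $A_1)$ we have
$-\Delta_ph=f(u)>0$ when $p>2$, and $-\Delta_ph\ge-Ch\ge-C'h^{p-1}$ when $p<2$.
\item If $f(m)<0$, take $h=m-u$ in $B_-$. Then $-\Delta_ph=-f(u)>0$, and in
particular $h\not\equiv0$.
\end{itemize}
In both cases Theorem \ref{Hopf} gives $\na u(x_1)\ne0$, a contradiction. So
$U=\emptyset$.

\medskip
\emph{Step 2 - The sets $G_k$ cannot all be nonempty.}

\smallskip
The function $(u-v_k)^+$ vanishes on $\partial\Om^{\nu_k}_{\la_k}$. Extend it
by zero, and let $w_k$ be its positive multiple with $\int w_k^2=1$. On $G_k$
put $\sigma_k=|\na u|+|\na v_k|$. Test the equations for $u$ and $v_k$ with
$w_k$ and subtract. From the Lipschitz continuity of $f$ and the elementary
inequality
\[
(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)
\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2
\]
we obtain
\begin{equation}\label{E}
\int_{G_k}\sigma_k^{p-2}|\na w_k|^2\le C .
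\end{equation}
Here the integrand is taken to be zero where $\sigma_k=0$, since $\na w_k=0$ at
those points.

A point with $x\cdot\nu\ne\la$ that lies in infinitely many $G_k$ is a contact
point. So by Step 1,
\begin{equation}\label{ae}
\sigma_k\chi_{G_k}\to0\ \text{ a.e.,}\qquad\text{and if $p=2$,}\quad
\chi_{G_k}\to0\ \text{ a.e.}
\end{equation}

\emph{Let $p\le2$.} The $\sigma_k$ are uniformly bounded, so by \eqref{E} the
sequence $w_k$ is bounded in $W^{1,2}_0(\Om)$. By \eqref{E}, \eqref{ae} and
dominated convergence,
\[
\Big(\int|\na w_k|\Big)^2\le C\int_{G_k}\sigma_k^{2-p}\to0 .
\]
Rellich's theorem then gives $w_k\to0$ in $L^2$, contrary to $\int w_k^2=1$.

\emph{Let $p>2$.} By \eqref{E}, $\int|\na u|^{p-2}|\na w_k|^2\le C$. Given
$\varepsilon>0$, take a smooth cutoff $\zeta$ that equals $1$ on
$\{|\na u|\ge\varepsilon\}$ and vanishes near $\{\na u=0\}$. Then $\zeta w_k$
is bounded in $W^{1,2}_0(\Om)$, and it tends to $0$ a.e.\ by \eqref{ae}. By
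Rellich's theorem it tends to $0$ in $L^2$. Hence
$\limsup\int|\na u|^pw_k^2\le\varepsilon^p$, and so
$\int|\na u|^pw_k^2\to0$. Testing the equation for $u$ with $w_k^2$, we get
\[
\int f(u)w_k^2\le2\Big(\int|\na u|^pw_k^2\Big)^{1/2}
\Big(\int|\na u|^{p-2}|\na w_k|^2\Big)^{1/2}\to0 .
\]
But the continuous function $f(u)+|\na u|^p$ is positive on $\overline\Om$, by
$A_1)$ in $\Om$ and by Theorem \ref{Hopf} on $\partial\Om$. This again
contradicts $\int w_k^2=1$.

Hence $t_0=2\delta$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlHu} W. Allegretto, Y. X. Huang, \emph{A Picone's identity for the
$p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{AzCl} C. Azizieh, Ph. Cl\'ement, \emph{A priori estimates and
continuation methods for positive solutions of $p$-Laplace equations},
J. Differential Equations 179 (2002), 213--245.

\bibitem{AzLe} C. Azizieh, L. Lemaire, \emph{A note on the moving hyperplane
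method}, arXiv:math/0101236.

\bibitem{BeNi} H. Berestycki, L. Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions
of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{BWZ} S.-S. Byun, L. Wang, S. Zhou, \emph{Nonlinear elliptic equations
with BMO coefficients in Reifenberg domains}, J. Funct. Anal. 250 (2007),
167--196.

\bibitem{CaPa} A. Castro, R. Pardo, \emph{A priori bounds for positive
solutions of subcritical elliptic equations}, Rev. Mat. Complut. 28 (2015),
715--731.

\bibitem{Da} L. Damascelli, \emph{Comparison theorems for some quasilinear
degenerate elliptic operators and applications to symmetry and monotonicity
results}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 493--516.

\bibitem{DaPac} L. Damascelli, F. Pacella, \emph{Monotonicity and symmetry of
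solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 689--707.

\bibitem{DP} L. Damascelli, R. Pardo, \emph{A priori estimates for some
elliptic equations involving the $p$-Laplacian}, Nonlinear Anal. Real World
Appl. 41 (2018), 475--496. Numbering refers to arXiv:1709.05537.

\bibitem{DaSc} L. Damascelli, B. Sciunzi, \emph{Regularity, monotonicity and
symmetry of positive solutions of $m$-Laplace equations}, J. Differential
Equations 206 (2004), 483--515.

\bibitem{DFLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori
estimates and existence of positive solutions of semilinear elliptic
equations}, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, \emph{On the regularity
of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential
Equations 18 (2003), 317--334.

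\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related
properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GiSp} B. Gidas, J. Spruck, \emph{A priori bounds for positive
solutions of nonlinear elliptic equations}, Comm. Partial Differential
Equations 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GuVe} M. Guedda, L. V\'eron, \emph{Quasilinear elliptic equations
involving critical Sobolev exponents}, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{Iw} T. Iwaniec, \emph{Projections onto gradient fields and
$L^p$-estimates for degenerated elliptic operators}, Studia Math. 75 (1983),
293--312.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and
Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{MaPa} N. Mavinga, R. Pardo, \emph{Equivalence between uniform
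$L^{p^*}$ a priori bounds and uniform $L^\infty$ a priori bounds for
subcritical $p$-Laplacian equations}, Mediterr. J. Math. 18 (2021).

\bibitem{Pa} R. Pardo, \emph{$L^\infty$ a-priori estimates for subcritical
$p$-Laplacian equations with a Carath\'eodory nonlinearity}, arXiv:2209.06568.

\bibitem{Ru} D. Ruiz, \emph{A priori estimates and existence of positive
solutions for strongly nonlinear problems}, J. Differential Equations 199
(2004), 96--114.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus},
Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Va} J. L. V\'azquez, \emph{A strong maximum principle for some
quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{WZ} Y. Wei, X. Zhou, \emph{Pohozaev identities for weak solutions of
Grushin type $p$-sub-Laplacian equation via domain variations},
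arXiv:2507.19913.

\bibitem{Zou} H. Zou, \emph{A priori estimates and existence for quasi-linear
elliptic equations}, Calc. Var. Partial Differential Equations 33 (2008),
417--437.

\end{thebibliography}

\end{document}
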